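\documentclass[a4paper,amsfonts,amssymb,amsmath,prd,nofootinbib,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\A}{\mathcal A}
\newcommand{\MS}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\allowdisplaybreaks

\begin{document}
\title{Mixing, scalar exchange, and a sum rule for the decays of the X(2370)\\ through fractional anomalous determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the complete tree amplitudes for the decay of a pseudoscalar glueball, coupled to fractional anomalous determinants, into three pseudoscalar mesons. They include mixing with the $\eta$ and $\eta'$ to all orders and the exchange of the scalar mesons and the scalar glueball, for any chiral potential and any harmonic content. The constant vertex used in this model for the $X(2370)$ is one of several terms of the same order, and by itself it violates the soft-pion theorem. The axial and trace anomalies allow us to eliminate the unknown spectrum of isoscalar scalars: the $\eta\eta\eta$ and $\eta\eta\eta'$ amplitudes are fixed, point by point, by the other channels and one constant, which measures the harmonic content. Approximating the scalar propagators by a common imaginary constant gives a chirally consistent one-parameter fit to the four BESIII rates with $\chi^2/\mathrm{d.o.f.}=1.27/3$, against $1.82/3$ for the constant vertex.
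\end{abstract}

\maketitle

The axial anomaly of Quantum Chromodynamics (QCD) ties the pseudoscalar glueball to the light mesons, since both are created by the topological charge density. This link can now be tested with the $X(2370)$. The BESIII collaboration has determined its quantum numbers to be $0^{-+}$ \cite{BES24}, its mass to be $M=2.359$ GeV \cite{BES26a}, and its rates into $K\bar K\pi$, $\pi\pi\eta$, $\pi\pi\eta'$, and $K\bar K\eta'$ \cite{BES26b}.

In a chiral model with the meson matrix $\Phi$, the glueball $P$ couples to $\det\Phi$ \cite{RSS,Eshraim}. Giacosa, Jafarzade, Kov\'acs, Kov\'acs, Pisarski, and Rennecke \cite{GJKKPR} coupled it instead to the fractional powers $(\det\Phi/|\det\Phi|)^{n/N_c}$. Keeping the direct three-meson vertex, they fitted the four rates with one parameter and proposed $\eta\eta\eta$ and $\eta\eta\eta'$ as a test of the harmonic $n$. Mixing, scalar exchange, and final-state interactions were left open, there and in Ref.~\cite{Giacosa}, although $f_0(980)\eta'$ and $a_0(980)\pi$ are seen in the data \cite{BES24,BES26a}. Chen \cite{Chen} combined chiral contact terms with $\pi\pi$--$K\bar K$ rescattering. He found that flavor-singlet couplings do not reproduce the ratios $K\bar K\eta'/\pi\pi\eta'$ and $\pi\pi\eta/\pi\pi\eta'$ together, and argued against a pure glueball.

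In this Letter we solve the model of Ref.~\cite{GJKKPR} at tree level for all seven open channels, with mixing and scalar exchange included. For the channels with pions or kaons we use the Ward identities of Schechter and Ueda \cite{SU}. Glueball decays in a linear sigma model with the anomaly were studied long ago by Rosenzweig, Salomone, and Schechter \cite{RSS}, and cancellations between scalar exchanges were noted in Ref.~\cite{MPP}; see also Ref.~\cite{Meggiolaro} for the decays of a heavy singlet. Our main new result is a sum rule, Eq.~(\ref{eq:sumrule}), which isolates the harmonic content without any knowledge of the isoscalar scalars. We then return to the BESIII rates.

We start with the Lagrangian at $\theta=0$,
\begin{align}
\mathcal L={}&\Tr\partial_\mu\Phi^\dagger\partial^\mu\Phi+\tfrac12(\partial G)^2+\tfrac12(\partial P)^2\nonumber\\
&-W+\Tr H(\Phi+\Phi^\dagger)\,,\label{eq:L}\\
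W={}&V_0(\Phi^\dagger\Phi,G)+\frac{\lambda_G}{4}G^4\Big(\ln\frac{G}{\Lambda_G}-\frac14\Big)+\frac{\lambda_{GP}}{2}G^2P^2\nonumber\\
&+\frac{G^4}{2}f_G\Big(\frac{\Theta}{N_c}\Big)-\frac{G^3P}{3}f_P\Big(\frac{\Theta}{N_c}\Big)\,.\label{eq:W}
\end{align}
Here $G$ is the dilaton, $\Theta=\arg\det\Phi$, and $f_G$ and $f_P$ are the even and odd Fourier series of Ref.~\cite{GJKKPR}. The potential $V_0$ is any $U(3)_L\times U(3)_R$ invariant. Isospin is exact, and the vacuum is $G=G_0$, $\Phi_0=\frac12\diag(f_\pi,f_\pi,F)$, with $F=2f_K-f_\pi$. At $G=G_0$ the terms with $\Theta$ and $P$ are
\begin{equation}
\frac{\chi}{2}\Theta^2-bP\Theta+\frac{M_0^2}{2}P^2+\frac{\chi_4}{24}\Theta^4+\frac{b\rho}{6}P\Theta^3+\ldots
\label{eq:exp}
\end{equation}
The harmonics of $f_P$ enter only through $b$ and $\rho$. A single harmonic has $\rho=n^2/N_c^2$.

The term $bP\Theta$ contains both the direct vertex and a mixing of $P$ with $\eta_N$ and $\eta_S$. The mixing shifts the masses only at order $b^2$, but it enters the decay amplitudes at order $b$, as the direct vertex does. Let the eigenstate $i=\eta,\eta',X$ have components $(N_i,S_i,p_i)$ along $(\eta_N,\eta_S,P)$, and define
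\begin{align}
\alpha_i&=\frac{N_i}{f_\pi}\,,&\beta_i&=\frac{\sqrt2S_i}{F}\,,\nonumber\\
\gamma_i&=\frac{f_\pi\alpha_i+F\beta_i}{2f_K}\,,&\vartheta_i&=2\alpha_i+\beta_i\,.
\end{align}
The eigenvalue equations give, to all orders in $b$,
\begin{equation}
\alpha_i=\frac{2\lambda_i}{f_\pi^2(m_i^2-m_\pi^2)}\,,\qquad
\beta_i=\frac{2\lambda_i}{F^2(m_i^2-m_{ss}^2)}\,,
\label{eq:mix}
\end{equation}
where $m_{ss}^2=(2f_Km_K^2-f_\pi m_\pi^2)/F$. Up to a sign, $\lambda_i=\chi\vartheta_i-bp_i$ is the matrix element of the topological charge density between the vacuum and the state $i$. Relations of this type are familiar from the anomalous Ward identity \cite{FKS,CLL}.

Two consequences are relevant. First, $\beta_X/\alpha_X=0.560$ for any $b$ and $\chi$, so a pure glueball has a calculable flavor-octet coupling to mesons. Second, the $\eta$--$\eta'$ mixing angle is no longer an input. The $\eta'$ mass gives $S_{\eta'}/N_{\eta'}=0.902$, or $\varphi=-48.0^\circ$.

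We now give the amplitudes; the derivations are in the supplemental material. Let $s$ be the squared mass of the $\pi\pi$ or $K\bar K$ pair, and $t,u$ those of the other two pairs. The $a_0$ and the $K_0^*$, denoted by $r=a$ and $\kappa$, enter through
\begin{equation}
B_j^r(x)=\frac{(x-m_j^2)(x-M^2)}{m_r^2-x}\,.
\label{eq:B}
\end{equation}
The mass $m_a$ is free, while $m_\kappa^2=(f_Km_K^2-f_\pi m_\pi^2)/(f_K-f_\pi)$. The isoscalars $(\sigma_N,\sigma_S,G)$ have a $3\times3$ squared-mass matrix $\MS$ and enter through the vector
\begin{equation}
Y_i(s)=(Y_i^N,Y_i^S,Y_i^G)=(\MS-s)^{-1}J_{Xi}(s)\,,
\label{eq:Y}
\end{equation}
where
\begin{equation}
J_{jk}(s)=\begin{pmatrix}
f_\pi\alpha_j\alpha_k\,(s-m_j^2-m_k^2+m_\pi^2)\\[1mm]
\frac{F}{\sqrt2}\beta_j\beta_k\,(s-m_j^2-m_k^2+m_{ss}^2)\\[1mm]
g_{jk}\end{pmatrix}
\label{eq:J}
\end{equation}
and $G_0\,g_{jk}=4\chi\vartheta_j\vartheta_k-3b(p_j\vartheta_k+p_k\vartheta_j)+2M_0^2p_jp_k$. For $K^+K^-\pi^0$, $\pi^+\pi^-i$, and $K^+K^-i$, with $i=\eta,\eta'$, we find
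\begin{align}
\A_{KK\pi}={}&\frac{\alpha_X}{2f_K}\big[s-M^2+B_K^a(s)\big]\nonumber\\
&+\frac{\gamma_X}{2f_\pi}\sum_{x=t,u}\big[x-m_K^2+B_K^\kappa(x)\big],\label{eq:KKpi}\\
\A_{\pi\pi i}={}&(s-m_\pi^2)\frac{Y_i^N(s)}{f_\pi}\nonumber\\
&+\alpha_X\alpha_i\big[m_\pi^2+B_i^a(t)+B_i^a(u)\big],\label{eq:pipi}\\
\A_{KKi}={}&(s-m_K^2)\Big[\frac{Y_i^N(s)+\sqrt2\,Y_i^S(s)}{2f_K}+\epsilon_i\Big]\nonumber\\
&+\gamma_X\gamma_i\big[m_K^2+B_i^\kappa(t)+B_i^\kappa(u)\big],\label{eq:KK}
\end{align}
with $\epsilon_i=f_\pi F(\alpha_X-\beta_X)(\alpha_i-\beta_i)/4f_K^2$. For three isoscalars $i,j,k$, with squared pair masses $s_{jk}$,
\begin{align}
\A_{ijk}&=C_{ijk}-W_{Xijk}+\sum_{\rm cyc}J_{jk}(s_{jk})\cdot Y_i(s_{jk})\,,\label{eq:ijk}\\
C_{ijk}&=m_\pi^2f_\pi^2\,\alpha_X\alpha_i\alpha_j\alpha_k+\tfrac12m_{ss}^2F^2\beta_X\beta_i\beta_j\beta_k\,.\nonumber
\end{align}
The constant $W_{Xijk}$ is the quartic vertex of Eq.~(\ref{eq:exp}). Its exact form is Eq.~(\ref{eq:W4}), and up to terms of order $b^3$ it equals
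\begin{equation}
\omega\,\vartheta_i\vartheta_j\vartheta_k\,,\qquad \omega=b\rho+\chi_4\vartheta_X\,.
\label{eq:omega}
\end{equation}

The relation to the direct vertex is simplest in the chiral limit, where $F=f_\pi$ and $m_\kappa=m_a$. Then $\A_{KK\pi}=(2\lambda_X/f_\pi^3)R$, with
\begin{equation}
R=\frac{1}{2M^2}\sum_{x=s,t,u}\frac{x\,(M^2-x)}{x-m_a^2}\,,
\label{eq:R}
\end{equation}
and $\lambda_X=-b/(1-m_{\eta'}^2/M^2)$ at first order in $b$. The direct vertex, $-2b/f_\pi^3$, is recovered for $m_a,m_{\eta'}\to0$, where $R=1$. For $m_a\neq0$, $R$ vanishes at the corners of the Dalitz plot, as Adler's theorem requires \cite{Adler} and as no nonzero constant can. At the center $R=M^2/(M^2-3m_a^2)$, which is $2.1$ for $m_a=0.98$ GeV and $-8.5$ for $m_a=1.44$ GeV. The direct vertex is therefore not a good approximation for either assignment of the $a_0$.

Equation~(\ref{eq:KKpi}) and the second lines of Eqs.~(\ref{eq:pipi}) and (\ref{eq:KK}) hold for any $SU(3)_L\times SU(3)_R$ invariant $W$, including the ordinary determinant. In these channels, the choice of anomalous operator affects only the normalization and the isoscalar $S$ wave.

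In Eq.~(\ref{eq:ijk}) the harmonic term competes with the exchange of isoscalar scalars, whose masses and mixing are poorly known. The rates of $\eta\eta\eta$ and $\eta\eta\eta'$ alone thus cannot determine $n$. However, the same functions $Y_i$ occur in the other channels.

Let $\hat\A_{\pi\pi i}(s)$ and $\hat\A_{KKi}(s)$ be the amplitudes (\ref{eq:pipi}) and (\ref{eq:KK}) with their second lines subtracted. Besides the properties of the light pseudoscalars, these lines depend only on $\lambda_X$ and $m_a$, which are fixed by $K\bar K\pi$. Then
\begin{align}
Y_i^N&=\frac{f_\pi\,\hat\A_{\pi\pi i}}{s-m_\pi^2}\,,\nonumber\\
\sqrt2\,Y_i^S&=2f_K\Big[\frac{\hat\A_{KKi}}{s-m_K^2}-\epsilon_i\Big]-Y_i^N\,.
\label{eq:YNS}
\end{align}
If the dilaton is frozen at $G_0$, as in the decays of Ref.~\cite{GJKKPR}, there is no third component. If it is dynamical, we take $V_0$ to be dilatation invariant, as in the extended linear sigma model \cite{eLSM}. The Ward identity of the trace anomaly then fixes
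\begin{align}
G_0(\lambda_GG_0^2&-s)\,Y_i^G=(s-3m_\pi^2)\big(f_\pi Y_i^N+f_\pi^2\alpha_X\alpha_i\big)\nonumber\\
&+(s-3m_{ss}^2)\Big(\frac{FY_i^S}{\sqrt2}+\frac{F^2}{2}\beta_X\beta_i\Big).
\label{eq:YG}
\end{align}
With $Y_i$ taken from Eqs.~(\ref{eq:YNS}) and (\ref{eq:YG}), Eq.~(\ref{eq:ijk}) becomes the sum rule
\begin{equation}
\A_{ijk}-C_{ijk}-\sum_{\rm cyc}J_{jk}\cdot Y_i=-\omega\,\vartheta_i\vartheta_j\vartheta_k+O(b^3)\,.
\label{eq:sumrule}
\end{equation}
The matrix $\MS$ has dropped out. No extrapolation is needed: since $m_\eta>m_K$, the range of $s_{jk}$ lies inside the physical ranges of both $\pi\pi i$ and $K\bar Ki$. The left side must be flat over the $\eta\eta\eta$ and $\eta\eta\eta'$ Dalitz plots, and its two values must have the ratio $\vartheta_\eta/\vartheta_{\eta'}=0.27$. Its size gives $\omega$, and hence $\rho$. For the lowest harmonic in $f_G$, $\omega/b=\rho+0.02$.

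These results hold at tree level without further approximation. Testing them requires an amplitude analysis across channels, which is also called for in Ref.~\cite{Dong}. To compare with the present inclusive rates we need an additional, crude assumption.

The scalars of this model are very broad. The $K_0^*$ has $m_\kappa=1.19$ GeV and $m_\kappa\Gamma_\kappa\simeq2$ GeV$^2$, so its propagator on resonance is about $0.5\,i$ GeV$^{-2}$. We therefore replace the propagators of all scalar mesons in Eqs.~(\ref{eq:B}) and (\ref{eq:Y}) by one imaginary constant $\Delta$, and freeze $G$. This keeps the Adler zeros and the flavor breaking of the vertices. The terms without a propagator then add in quadrature and change the four measured rates by less than $1\%$. One parameter remains, the normalization. The products $\mathcal B(J/\psi\to\gamma X)\,\mathcal B(X\to f)$, in units of $10^{-4}$, are
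\begin{center}
\begin{tabular}{c|ccc}
channel & exp.~\cite{BES26b,BES21} & Ref.~\cite{GJKKPR} & this work\\
\hline
$K\bar K\pi$ & $3.25^{+0.77}_{-0.79}$ & $2.90$ & $3.55$\\
$\pi\pi\eta$ & $3.20^{+0.91}_{-1.00}$ & $3.89$ & $3.52$\\
$\pi\pi\eta'$ & $1.94^{+0.33}_{-0.88}$ & $1.99$ & $1.59$\\
$K\bar K\eta'$ & $0.39\pm0.11$ & $0.279$ & $0.289$\\
\hline
$\chi^2/\mathrm{d.o.f.}$ & -- & $1.82/3$ & $1.27/3$\\
\hline
$\eta\eta\eta'$ & $<0.092$ & $0.050$--$0.099$ & $0.040$--$0.048$
\end{tabular}
\end{center}
The last row is a prediction for $n=1$ to $3$, with $\Delta=0.5\,i$ GeV$^{-2}$ and a $15\%$ error from the normalization. All three harmonics now lie well below the experimental limit. In $K\bar K\eta$ and $\eta\eta\eta$ the strange and nonstrange exchanges nearly cancel, so a common $\Delta$ is not adequate and we quote no rates.

All four measured rates are reproduced within their errors, with one input fewer than in Ref.~\cite{GJKKPR}. The decrease of $\chi^2$ is not statistically significant. Varying the phase of $\Delta$ moves it between about $0.8$ and $2.0$, and imposing $\varphi=-44.6^\circ$, as in Ref.~\cite{GJKKPR}, gives $1.9$. The gain is that an amplitude which obeys chiral symmetry describes the data.

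In particular, we obtain $K\bar K\eta'/\pi\pi\eta'=0.18$ and $\pi\pi\eta/\pi\pi\eta'=2.2$, against the measured $0.20\pm0.11$ and $1.6^{+0.9}_{-0.6}$. These two ratios thus do not require a light-quark component beyond the one induced by the anomaly. We do not address the mass spectra fitted in Ref.~\cite{Chen}. The Dalitz plot separates our amplitude from the constant one: in $K\bar K\pi$ the intensity at the largest $K\bar K$ mass is one ninth of its maximum.

In conclusion, mixing and scalar exchange change the decay amplitudes of the pseudoscalar glueball at leading order, but the Ward identities keep the model predictive. The harmonic content of the fractional determinants can be extracted from Eq.~(\ref{eq:sumrule}) without a model of the isoscalar scalars. Vector and tensor exchange, and final-state interactions beyond the scalar widths, remain to be included.

\clearpage
\onecolumngrid
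\section*{Supplemental Material}

\subsection*{A. Field definitions}

We write $\Phi=S+i\mathcal P$ with Hermitian $S$ and $\mathcal P$. The kinetic term is canonical for the product $\langle a,a'\rangle=2\Tr aa'$, which we extend bilinearly to complex matrices, and in the obvious way to the directions $G$ and $P$. The full potential is $U=W-\langle H,S\rangle$, with $H=\diag(H_u,H_u,H_s)$.

A pseudoscalar state $j$ is a normalized eigenvector $(e_j,p_j)$ of the Hessian of $U$ in the fields $(\mathcal P,P)$, with eigenvalue $m_j^2$. In terms of the matrix units $E_{ab}$,
\begin{equation}
e_{\pi^0}=\tfrac12\diag(1,-1,0),\qquad e_{K^+}=\frac{E_{13}}{\sqrt2},\qquad e_{K^-}=\frac{E_{31}}{\sqrt2},\qquad e_i=\Phi_0\diag(\alpha_i,\alpha_i,\beta_i).
\end{equation}
The diagonal scalar directions are $\hat a=\frac12\diag(1,-1,0)$, $\hat\sigma_N=\frac12\diag(1,1,0)$, and $\hat\sigma_S=E_{33}/\sqrt2$. Here $\MS$ denotes the Hessian in all the scalar fields $(S,G)$; the matrix of the main text is its isoscalar block. Define the scalar vector $T_{jk}$ by $\langle\sigma,T_{jk}\rangle=U'''(\sigma,j,k)$, with all derivatives taken in the vacuum. Parity forbids a vertex with three pseudoscalars, so the sum of all tree graphs is
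\begin{equation}
\A=-U''''(1,2,3,4)+\sum_{j=2}^4\big\langle T_{1j},(\MS-s_{1j})^{-1}T_{kl}\big\rangle ,
\label{eq:tree}
\end{equation}
where $k,l$ are the two remaining legs and $s_{1j}$ is the squared momentum of the exchanged scalar.

\subsection*{B. Channels with a pion or a kaon}

For a traceless matrix $\phi$, let $D=\{\phi,\cdot\,\}$. The axial transformation $\delta S=-D\mathcal P$, $\delta\mathcal P=DS$ leaves $W$ invariant, so that for all values of the fields
\begin{equation}
\Big\langle\frac{\partial U}{\partial\mathcal P},DS\Big\rangle-\Big\langle\frac{\partial U}{\partial S},D\mathcal P\Big\rangle=\langle DH,\mathcal P\rangle .
\label{eq:ward}
\end{equation}
Let leg 1 be a pion or a kaon, and take $\phi=e_\pi/f_\pi$ or $e_K/f_K$, so that $D\Phi_0=e_1$. Following Ref.~\cite{SU}, we differentiate Eq.~(\ref{eq:ward}) in the vacuum. One pseudoscalar derivative gives $m_\pi^2=2H_u/f_\pi$ and $m_K^2=(H_u+H_s)/f_K$, and hence $m_{ss}^2=2H_s/F$. The same step for a vector transformation gives $\MS[\phi,\Phi_0]=[\phi,H]$, which is the formula for $m_\kappa^2$. One scalar and one pseudoscalar derivative, and three pseudoscalar derivatives, give respectively
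\begin{equation}
T_{1j}=(\MS-m_j^2)\,De_j\,,\qquad U''''(1,2,3,4)=\sum_{j=2}^4\langle De_j,T_{kl}\rangle .
\label{eq:vertices}
\end{equation}
Since $(\MS-m_j^2)(\MS-s)^{-1}-1=(s-m_j^2)(\MS-s)^{-1}$, Eq.~(\ref{eq:tree}) becomes
\begin{equation}
\A=\sum_{j=2}^4(s_{1j}-m_j^2)\,\big\langle De_j,(\MS-s_{1j})^{-1}T_{kl}\big\rangle .
\label{eq:soft}
\end{equation}
Each term vanishes with the momentum of leg 1, which is the Adler zero. The anticommutators we need are
\begin{equation}
D_{\pi^0}e_{\pi^0}=\frac{\hat\sigma_N}{f_\pi},\quad
D_{\pi^0}e_i=\alpha_i\hat a,\quad
D_{\pi^0}e_{K^\pm}=\frac{e_{K^\pm}}{2f_\pi},\quad
D_{K^\pm}e_i=\gamma_ie_{K^\pm},\quad
D_{K^+}e_{K^-}=\frac{\hat a+\hat\sigma_N+\sqrt2\hat\sigma_S}{2f_K}.
\end{equation}
Put $Z_i(s)=(\MS-s)^{-1}T_{Xi}$. Taking leg 1 to be $\pi^0$, $\pi^0$, and $K^+$ in turn, we get
\begin{align}
\A_{KK\pi}&=\frac{\alpha_X}{2f_K}(s-M^2)\frac{m_a^2-m_K^2}{m_a^2-s}+\frac{\gamma_X}{2f_\pi}\sum_{x=t,u}(x-m_K^2)\frac{m_\kappa^2-M^2}{m_\kappa^2-x},\label{eq:a1}\\
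\A_{\pi\pi i}&=(s-m_\pi^2)\frac{Z_i^N}{f_\pi}+\alpha_X\alpha_i\Big[(t-m_i^2)\frac{m_a^2-M^2}{m_a^2-t}+(u-M^2)\frac{m_a^2-m_i^2}{m_a^2-u}\Big],\label{eq:a2}\\
\A_{KKi}&=(s-m_K^2)\frac{Z_i^N+\sqrt2Z_i^S}{2f_K}+\gamma_X\gamma_i\Big[(t-m_i^2)\frac{m_\kappa^2-M^2}{m_\kappa^2-t}+(u-M^2)\frac{m_\kappa^2-m_i^2}{m_\kappa^2-u}\Big].\label{eq:a3}
\end{align}
By isospin, the amplitudes for $\pi^0\pi^0i$ and $\pi^+\pi^-i$ are equal. Writing each fraction as $(m_r^2-y)/(m_r^2-x)=1+(x-y)/(m_r^2-x)$ turns Eq.~(\ref{eq:a1}) into Eq.~(\ref{eq:KKpi}). It turns the square brackets into $2m^2-s+B_i^r(t)+B_i^r(u)$, with $m=m_\pi$ or $m_K$, because $s+t+u=M^2+m_i^2+2m^2$. Only $SU(3)_L\times SU(3)_R$ invariance and parity have been used.

\subsection*{C. Mixing and the isoscalar channels}

By flavor conservation, tree graphs with only diagonal external fields contain only diagonal fields. We set $\Phi=\diag(\Sigma_ae^{i\theta_a})$ for $a=u,d,s$. This change of variables does not alter on-shell tree amplitudes \cite{CWZ}. Now $\Theta=\sum_a\theta_a$ exactly, and
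\begin{equation}
\mathcal L=\sum_a\big[(\partial\Sigma_a)^2+\Sigma_a^2(\partial\theta_a)^2+2H_a\Sigma_a\cos\theta_a\big]+\tfrac12(\partial G)^2+\tfrac12(\partial P)^2-W(\Sigma,G,\Theta,P).
\label{eq:polar}
\end{equation}
In these variables $bP\Theta$ is a pure mixing term and contains no three-meson vertex. Let $f_a=(f_\pi,f_\pi,F)$ and $\mu_a^2=2H_a/f_a=(m_\pi^2,m_\pi^2,m_{ss}^2)$. The state $i$ has $\theta_{ia}=(\alpha_i,\alpha_i,\beta_i)$, and the linearized field equations are
\begin{equation}
\tfrac12f_a^2(m_i^2-\mu_a^2)\,\theta_{ia}=\chi\vartheta_i-bp_i\,,\qquad (m_i^2-M_0^2)\,p_i=-b\vartheta_i\,.
\label{eq:eig}
\end{equation}
The first is Eq.~(\ref{eq:mix}). Solving it for $\theta_{ia}$ and summing over $a$ gives
\begin{equation}
\vartheta_i=\lambda_iK(m_i^2),\qquad \lambda_i\big[1-\chi K(m_i^2)\big]=-bp_i\,,\qquad K(x)=\sum_a\frac{2}{f_a^2(x-\mu_a^2)}\,.
\label{eq:K}
\end{equation}

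The cubic terms of Eq.~(\ref{eq:polar}) with one $\delta\Sigma_a$ and two pseudoscalars are $\delta\Sigma_a[f_a(\partial\theta_a)^2-H_a\theta_a^2]$. For on-shell legs $j,k$ they give the vertex $-f_a\theta_{ja}\theta_{ka}(s-m_j^2-m_k^2+\mu_a^2)$, where $\delta\Sigma_{u,d}=\sigma_N/2$ and $\delta\Sigma_s=\sigma_S/\sqrt2$. The coefficients $\chi$, $b$, and $M_0^2$ scale as $G^4$, $G^3$, and $G^2$, which gives the vertex $-g_{jk}$ for $\delta G$. Together these are $-J_{jk}(s)$.

The quartic vertex from the cosine is $C_{ijk}$. The one from $W$ is $-W_{Xijk}$, with
\begin{equation}
W_{Xijk}=\vartheta_i\vartheta_j\vartheta_k\Big[\chi_4\vartheta_X+b\rho\,p_X+b^2\rho\,\vartheta_X\sum_{l=i,j,k}\frac{1}{M_0^2-m_l^2}\Big],
\label{eq:W4}
\end{equation}
where we used the second of Eqs.~(\ref{eq:eig}). This proves Eq.~(\ref{eq:ijk}). Equation~(\ref{eq:omega}) follows from $\vartheta_X=O(b)$ and $p_X=1+O(b^2)$.

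It remains to relate $Z_i$ to $Y_i$. We compute the third derivative of $U$ along a scalar $\sigma$ and the states $X$ and $i$, in the polar variables, in two ways. Inserting $S=\Phi_0+\sigma-\frac12\Phi_0\theta^2+\ldots$ and $\mathcal P=(\Phi_0+\sigma)\theta+\ldots$ in the Taylor series of $U(S,\mathcal P,G,P)$ gives
\begin{equation}
\big\langle\sigma,\;T_{Xi}-\MS c_i+(M^2+m_i^2)c_i\big\rangle ,\qquad
c_i=\Phi_0\theta_X\theta_i=f_\pi\alpha_X\alpha_i\,\hat\sigma_N+\frac{F}{\sqrt2}\beta_X\beta_i\,\hat\sigma_S\,.
\end{equation}
The potential in Eq.~(\ref{eq:polar}) gives $\langle\sigma,\mu^2c_i\rangle+\sigma_G\,g_{Xi}$. Equating the two,
\begin{equation}
T_{Xi}=(\MS-s)\,c_i+J_{Xi}(s)\,,\qquad\text{so that}\qquad Z_i=c_i+Y_i\,.
\label{eq:ZY}
\end{equation}
Inserting this in Eqs.~(\ref{eq:a2}) and (\ref{eq:a3}), and using $(f_\pi\alpha_X\alpha_i+F\beta_X\beta_i)/2f_K-\gamma_X\gamma_i=\epsilon_i$, gives Eqs.~(\ref{eq:pipi}) and (\ref{eq:KK}).

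As a check, the $\pi^0$ is also diagonal, with $\theta_a=(1,-1,0)/f_\pi$, and the vertices of Eq.~(\ref{eq:polar}) reproduce Eq.~(\ref{eq:pipi}) directly. If the anomalous terms also depend on $|\det\Phi|$, as for the ordinary determinant, the only change is that $J_{jk}$ acquires the $\sigma_N$ and $\sigma_S$ derivatives of $\chi$, $b$, and $M_0^2$.

\subsection*{D. The trace anomaly}

Let $z$ denote all the fields. If $V_0$ is homogeneous of degree four in $(\Phi,G)$, then so is every term of $U$ except the dilaton potential and the quark-mass term. Hence
\begin{equation}
z\cdot\partial U-4U=\frac{\lambda_G}{4}G^4+3\langle H,S\rangle .
\end{equation}
In the basis $(\sigma_N,\sigma_S,G)$ the vacuum is $z_0=(f_\pi,F/\sqrt2,G_0)$. One scalar derivative, and two pseudoscalar derivatives, give respectively
\begin{equation}
\MS z_0=\Big(3m_\pi^2f_\pi,\;\frac{3m_{ss}^2F}{\sqrt2},\;\lambda_GG_0^3\Big),\qquad z_0\cdot T_{Xi}=2U''(X,i)=0 .
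\end{equation}
The last equality holds because $X$ and $i$ are different eigenstates. Therefore $(\MS z_0-sz_0)\cdot Z_i(s)=0$. With Eq.~(\ref{eq:ZY}), this is Eq.~(\ref{eq:YG}).

\subsection*{E. Numerical inputs}

We take the masses and decay constants of Ref.~\cite{GJKKPR}. In GeV, they are
\begin{equation}
M=2.359,\quad m_\pi=0.1380,\quad m_K=0.4956,\quad m_\eta=0.5479,\quad m_{\eta'}=0.9578,\quad f_\pi=0.0922,\quad f_K=0.1100 .
\end{equation}
Then $m_{ss}^2=0.4091$ GeV$^2$, $m_\kappa^2=1.419$ GeV$^2$, $\beta_X/\alpha_X=0.5598$, and $\gamma_X/\alpha_X=0.7443$. From here on we work to first order in $b$. Equation~(\ref{eq:mix}) for the $\eta'$ and orthogonality give
\begin{equation}
(N_{\eta'},S_{\eta'})=(0.7427,\,0.6696),\qquad (N_\eta,S_\eta)=(0.6696,\,-0.7427).
\end{equation}
The condition $\chi K(m_{\eta'}^2)=1$ gives $\chi=(190\ {\rm MeV})^4$, and so $b=-0.858\,\lambda_X$. The model then has $m_\eta=0.535$ GeV; we use the physical value in the kinematics. For the lowest harmonic of $f_G$, $\chi_4=-\chi/9$ and $\omega/b=\rho+0.018$. By Eq.~(\ref{eq:vertices}), the $K_0^*K\pi^0$ coupling is $g=(m_\kappa^2-m_K^2)/2f_\pi$. With the decay momentum $q=0.481$ GeV, $\Gamma_\kappa=3g^2q/(8\pi m_\kappa^2)=1.64$ GeV.

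\subsection*{F. Three-body widths}

The widths are
\begin{equation}
\Gamma_f=\frac{\nu_f}{256\pi^3M^3}\int ds\,dt\,|\A_f|^2 ,
\end{equation}
where $\nu_f$ accounts for the charge states and identical particles. With a common constant propagator, the exchange terms are $\A_f=-\Delta\,(\alpha_X/f_\pi)\,\GG_f$. In terms of $L(x;y,y')=(x-y)(y'-x)$,
\begin{align}
\GG_{KK\pi}&=0.4191\,L(s;m_K^2,M^2)+0.3722\sum_{x=t,u}L(x;m_K^2,M^2),\\
\GG_{\pi\pi i}&=N_i\Big[L(s;m_\pi^2,M^2+m_i^2-m_\pi^2)+\sum_{x=t,u}L(x;m_i^2,M^2)\Big],\\
\GG_{KK\eta'}&=0.3113\,L(s;m_K^2,M^2+m_{\eta'}^2-m_\pi^2)+0.2222\,L(s;m_K^2,M^2+m_{\eta'}^2-m_{ss}^2)\nonumber\\
&\quad+0.5271\sum_{x=t,u}L(x;m_{\eta'}^2,M^2),\\
\GG_{\eta\eta\eta'}&=\sum_{\rm cyc}\big[0.3330\,L(s_{jk};m_j^2+m_k^2-m_\pi^2,M^2+m_i^2-m_\pi^2)+0.2110\,(m_\pi\to m_{ss})\big].
\end{align}
Each channel has a pair of equal masses $m$, with invariant $s=w^2$, and a third mass $m_3$. At fixed $s$, $\GG=\GG_0(s)-\GG_2\,\delta^2$, where $\delta=(t-u)/2$ runs over $[-d,d]$ and
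\begin{equation}
d^2=\frac{(s-4m^2)\,[(M-m_3)^2-s]\,[(M+m_3)^2-s]}{4s}\,.
\end{equation}
The average of $\GG^2$ over $\delta$ is $Q=(\GG_0-\GG_2d^2/3)^2+\frac4{45}\GG_2^2d^4$. The remaining integral has square-root end points, and a Gauss--Chebyshev rule with a few nodes, which can be evaluated by hand, is sufficient. Let $w_c$ and $h$ be the center and half-length of $[2m,M-m_3]$. With $\ell$ nodes $w_k=w_c-h\cos\tau_k$, $\tau_k=k\pi/(\ell+1)$,
\begin{equation}
\int ds\,dt\,\GG^2\simeq\frac{2\pi h^2}{\ell+1}\sum_{k=1}^{\ell}\sin^2\tau_k\,\sqrt{(w_k+2m)(w_k+M-m_3)\big[(M+m_3)^2-w_k^2\big]}\;Q(w_k).
\end{equation}
The results are in Table~\ref{tab:int}. Using four nodes instead of five changes the averages for $K\bar K\pi$ and $\pi\pi\eta$ by less than $0.1\%$. With the constant amplitudes of Ref.~\cite{GJKKPR}, the areas in the table reproduce the ratios $1.341$, $0.686$, and $0.0960$ found there.

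\begin{table}[h]
\centering
\caption{Area of the Dalitz plot, values of $Q$ at the nodes, and Dalitz average of $\GG^2$, in powers of GeV. The last column is $r_f=\Gamma_f/\Gamma_{K\bar K\pi}$.}
\label{tab:int}
\begin{tabular}{c|cclcc}
\toprule
channel & $\nu_f$ & area & $Q(w_k)$ & $\langle\GG^2\rangle$ & $r_f$\\
\midrule
$K\bar K\pi$ & $6$ & $6.889$ & $43.8,\ 47.0,\ 47.1,\ 32.4,\ 12.8$ & $40.95$ & $1$\\
$\pi\pi\eta$ & $3/2$ & $9.483$ & $71.8,\ 78.1,\ 115.5,\ 150.2,\ 143.3$ & $118.1$ & $0.9925$\\
$\pi\pi\eta'$ & $3/2$ & $4.988$ & $57.9,\ 61.1,\ 89.1,\ 131.5,\ 163.2$ & $101.7$ & $0.4495$\\
$K\bar K\eta'$ & $2$ & $0.972$ & $62.3,\ 70.5,\ 79.4$ & $70.9$ & $0.0814$\\
$\eta\eta\eta'$ & $1/2$ & $0.561$ & $62.3,\ 68.1,\ 73.9$ & $68.2$ & $0.0113$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{G. Fit to the experiment}

We fit $\mathcal N r_f$ to the four measured products, using for each point the error on the side of the model value. This prescription reproduces $\chi^2=1.82$ for the ratios of Ref.~\cite{GJKKPR}. For those of Table~\ref{tab:int} it gives
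\begin{equation}
\mathcal N=(3.55\pm0.52)\times10^{-4},\qquad \chi^2=0.15+0.12+0.15+0.85=1.27 .
\end{equation}
For $\varphi=-44.6^\circ$ the ratios are $(1,\,1.122,\,0.402,\,0.082)$ and $\chi^2=1.9$. Conversely, the constant vertex with $\varphi=-48.0^\circ$ has the ratios $(1,\,1.186,\,0.767,\,0.096)$ and $\chi^2=2.0$.

In units of $\alpha_X/f_\pi$, the terms without a propagator average to $-0.14$ GeV$^2$ in $K\bar K\pi$, $0.01$ GeV$^2$ in $\pi\pi\eta^{(\prime)}$, and $0.14$ GeV$^2$ in $K\bar K\eta'$. They are negligible for $\Delta=0.5\,i$ GeV$^{-2}$. For real $\Delta=+0.5$ and $-0.5$ GeV$^{-2}$ they interfere, and the ratios become $(1,\,0.91,\,0.41,\,0.070)$ and $(1,\,1.09,\,0.49,\,0.095)$, with $\chi^2\simeq2.0$ and $0.8$.

In $\eta\eta\eta'$ the terms without a propagator are $C_{\eta\eta\eta'}-W_{X\eta\eta\eta'}=(0.093+1.74\,\omega/b)$ GeV$^2$, in the same units. For imaginary $\Delta$, measured in GeV$^{-2}$,
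\begin{equation}
\mathcal B(J/\psi\to\gamma X)\,\mathcal B(X\to\eta\eta\eta')=4.0\times10^{-6}\left[1+\frac{(0.093+1.74\,\omega/b)^2}{68.2\,|\Delta|^2}\right].
\end{equation}
For $|\Delta|=0.5$ this is $4.0$, $4.2$, and $4.8\times10^{-6}$ for $n=1$, $2$, and $3$.

\twocolumngrid
\end{document}
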